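\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ch}{ch}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\kk}{\Bbbk}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\fs}{\mathfrak{s}}
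\newcommand{\ft}{\mathfrak{t}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}
\title[Partition Algebras]{A Quiver Hecke Presentation for Partition Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We realise the partition algebras in every positive characteristic as endomorphism algebras in a graded category with a short presentation of Khovanov--Lauda--Rouquier type. From the presentation we obtain graded cellular bases, a factorisation of the graded decomposition matrices through the canonical basis of the Fock space, and derived equivalences between all blocks of Deligne's categories $\underline{\mathrm{Rep}}(S_z)$ over $\Fp$.
\end{abstract}

\maketitle

\section{Introduction}
The partition algebras arose in the work of Martin~\cite{Ma1} and Jones~\cite{Jo} on the Potts model. They form a tower
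\begin{align}\label{tower}
A_0(z)\subseteq A_1(z)\subseteq A_2(z)\subseteq\cdots
\end{align}
whose even and odd terms, when $z=n$, centralise the symmetric groups $\Sym_n$ and $\Sym_{n-1}$ on tensor powers of the permutation module. Martin~\cite{Ma2} determined their structure over $\C$. Halverson and Ram~\cite{HR} found Jucys--Murphy elements for the tower~\eqref{tower}, and Enyang~\cite{En} computed the resulting seminormal representations and the Gram determinants of the cell modules.

For the symmetric groups in characteristic $p$, the place of the seminormal form is taken by the isomorphism of Brundan and Kleshchev~\cite{BK1} with a quotient of the quiver Hecke algebra of Khovanov--Lauda~\cite{KL} and Rouquier~\cite{Ro}. Hu and Mathas~\cite{HM} constructed a graded cellular basis for this quotient. By the theorem of Ariki~\cite{Ar} and its graded form~\cite{BK2}, the graded decomposition matrix is a matrix of Kazhdan--Lusztig polynomials multiplied by an adjustment matrix. Blocks of equal weight are derived equivalent, by Chuang and Rouquier~\cite{CR}.

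Much less is known about the partition algebras in characteristic $p$. Their blocks were described by Bowman, De Visscher and King~\cite{BDK}, and Shalile~\cite{Sh} found their decomposition numbers when $p$ exceeds the number of strands. Donkin~\cite{Do2} studied them as truncations of Schur algebras. Gradings on the Brauer algebras were constructed by Ehrig and Stroppel~\cite{ES} and Li~\cite{Li} in characteristic zero, and recently in odd characteristic by Gao, Rui, Song and Wu~\cite{GRSW}; see also Brundan, Savage and Webster~\cite{BSW}. The introduction to~\cite{Li} anticipates a homogeneous presentation and a graded cellular basis for the partition algebras, but to our knowledge neither has appeared.

This paper supplies both, for every prime $p$, including $p=2$, and every parameter $z\in\Fp$. We adjoin two families of generators to the quiver Hecke algebras and impose a few homogeneous relations, one of which deforms the cyclotomic relation (Definition~\ref{defC}). The result is a graded category $\cC(z)$ over $\Z$ with an explicit cellular basis. In characteristic $p$, each partition algebra is an algebra of matrices over such a category (Theorem~\ref{iso}). It follows that the algebras~\eqref{tower} are graded cellular, with homogeneous Jucys--Murphy data and with degrees that can be read from the branching factors of~\cite{En} (Theorem~\ref{graded}). We remark that the bare existence of a grading follows quickly from~\cite{BK1} and Schur--Weyl duality. What is new is the presentation, and with it the basis and the integral form. The triangular shape of our basis follows the ungraded work of Sam and Snowden~\cite{SS} and Brundan and Vargas~\cite{BV}. The view of tensor space as an iterated restriction and induction is taken from~\cite{HR,LS}.

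The integral form has a fibre over $\C$ as well as over $\Fp$. In Sect.~\ref{s-dec} we show that the graded decomposition numbers of the complex fibre are coefficients of the canonical basis of Leclerc and Thibon~\cite{LT}. Those of the partition algebras are obtained from them by a non-negative, bar-invariant adjustment matrix. For $p\ge5$ no adjustment is needed on up to $2p$ strands. We do not compute the adjustment matrices in general; they contain those of the symmetric groups.

Comes and Ostrik~\cite{CO} proved that in characteristic zero all non-semisimple blocks of Deligne's categories~\cite{De} are equivalent. In Sect.~\ref{s-der} we prove a modular counterpart: over $\Fp$, any two blocks, for any two parameters, are derived equivalent. The argument combines~\cite{CR} with the ultraproduct method of Deligne and Harman~\cite{Ha}.

The paper ends with tables of graded decomposition numbers in characteristic two.

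\section{Preliminaries}\label{s-pre}
\subsection{Combinatorics}
Fix a prime $p$. Let $I=\Z/p\Z$ and $a_{ij}=2\delta_{ij}-\delta_{i,j+1}-\delta_{i,j-1}$ for $i,j\in I$. A node $A=(r,c)$ has content $c(A)=c-r$ and residue $\res A=c(A)+p\Z$. A node of residue $i$ is an \emph{$i$--node}. For a partition $\nu$, the number of addable $i$--nodes minus the number of removable $i$--nodes is
\begin{align}\label{weight}
N_i(\nu)=\delta_{i,0}-\sum_{B\in\nu}a_{i,\res B}.
\end{align}
If $A$ is an addable or removable $i$--node of $\nu$, let $d_A(\nu)$ and $d^A(\nu)$ be the same difference, taken over the nodes strictly below $A$ and strictly above $A$ respectively. These two numbers do not change when $A$ is added or removed. The degree of a standard tableau is the sum of the numbers $d_A$ as its nodes are added in order. A partition $\lambda$ is \emph{restricted} if $\lambda_r-\lambda_{r+1}<p$ for all $r$.

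The Fock space is the free $\Z[v,v^{-1}]$--module on the set of partitions, with the operators
\begin{align*}
\sF_i\nu=\sum_A v^{d_A(\nu)}(\nu\cup A)\qquad\text{and}\qquad \sE_i\nu=\sum_A v^{-d^A(\nu)}(\nu\setminus A).
\end{align*}
The sums are over the addable and the removable $i$--nodes respectively. Writing $[N]=(v^N-v^{-N})/(v-v^{-1})$, we have
\begin{align}\label{fockcomm}
(\sE_i\sF_j-\sF_j\sE_i)\nu=\delta_{ij}[N_i(\nu)]\,\nu.
\end{align}
By~\cite{LT}, with partitions transposed, the Fock space has a bar involution which sends $v$ to $v^{-1}$ and commutes with each $\sF_i$. It has a unique basis of bar-invariant vectors
\begin{align}\label{canonical}
G(\kappa)\in\kappa+\sum_{\nu\rhd\kappa}v\Z[v]\,\nu,
\end{align}
where $\rhd$ is dominance. In particular, each one-row partition $(m)$ is bar-invariant.

For $n\ge2|\lambda|$, let $\lambda[n]=(n-|\lambda|,\lambda_1,\lambda_2,\ldots)$. Write $\mu\succ\lambda$ if $|\mu|<|\lambda|$, or if $|\mu|=|\lambda|$ and $\mu\rhd\lambda$. In this case $\mu[n]$ is lexicographically greater than $\lambda[n]$.

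\subsection{Partition algebras}\label{s-par}
We index the tower as in~\cite{En}. The algebra $A_{2j}(z)$ has as basis the set partitions of $\{1,\ldots,j,1',\ldots,j'\}$. These are multiplied by concatenation, each closed component contributing a factor $z$. The subalgebra $A_{2j-1}(z)$ is spanned by the set partitions in which $j$ and $j'$ share a block.

Fix $k$ and an integer $n\ge2k+2$. Let $V$ be the permutation module of $\Sym_n$ of rank $n$. Let $X_0$ be the trivial $\Sym_n$--module, and put $X_r=\Res X_{r-1}$ for $r$ odd and $X_r=\Ind X_{r-1}$ for $r$ even, relative to $\Sym_{n-1}\subset\Sym_n$. Then $X_r\cong V^{\otimes\lfloor r/2\rfloor}$, and over any commutative ring
\begin{align}\label{SW}
A_r(n)\cong\End(X_r),\qquad\text{for $r\le k$.}
\end{align}
The inclusions~\eqref{tower} are induced by $\Res$ and $\Ind$; see~\cite[Sect.~3]{HR} and~\cite{BDM}.

A \emph{path} of shape $\lambda$ is a sequence of partitions $\ft=(\emptyset=\lambda^{(0)},\ldots,\lambda^{(k)}=\lambda)$ such that
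\[
\lambda^{(0)}[n],\ \lambda^{(1)}[n-1],\ \lambda^{(2)}[n],\ \lambda^{(3)}[n-1],\ \ldots
\]
is obtained by removing a node $B_1$, adding a node $B_2$, removing a node $B_3$, and so on. Define
\begin{align}\label{pathdeg}
\bi^\ft=(\res B_1,\ldots,\res B_k)\qquad\text{and}\qquad \deg\ft=\sum_{r\text{ even}}d_{B_r}-\sum_{r\text{ odd}}d^{B_r},
\end{align}
where each term is computed in the partition to which the step is applied. Both depend on $n$ only through $n+p\Z$.

\begin{remark}
The norm of the seminormal vector $f_\ft$ is given in~\cite{En} as a product of branching factors, each a quotient of products of linear expressions in $z$ and contents. Comparing with those formulae, $\deg\ft$ is the number of expressions in the numerators which vanish modulo $p$ at $z=n$, minus the number in the denominators. We will not use this.
\end{remark}

The element $J_n=\sum_{j<n}(j,n)$ centralises $\Sym_{n-1}$, and so defines endomorphisms of the functors $\Res$ and $\Ind$. Let $J^{(r)}\in A_r(n)$ be its action on the $r$th functor. Over $\mathbb{Q}$ it acts on $f_\ft$ by $c(B_r)$. The eigenvalues of the Jucys--Murphy elements $L_r$, given in~\cite[Theorem~3.37]{HR} and~\cite{En}, therefore show that
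\begin{align}\label{JM}
L_r=\begin{cases}J^{(r)}+1,&\text{if $r$ is even,}\\ n-1-J^{(r)},&\text{if $r$ is odd;}\end{cases}
\end{align}
compare~\cite{BV,CD}. Both sides are defined over $\Z$, so~\eqref{JM} holds over every field.

\subsection{Quiver Hecke algebras}
For $i\ne j$ in $I$, let $Q_{ij}(x,y)=(y-x)^{\delta_{j,i+1}}(x-y)^{\delta_{j,i-1}}$, and let $Q_{ii}=0$. The ring $\cR_a$ is generated by orthogonal idempotents $e(\bi)$, for $\bi\in I^a$, with sum $1$, by elements $y_1,\ldots,y_a$ commuting with each other and with the $e(\bi)$, and by $\psi_1,\ldots,\psi_{a-1}$. The remaining relations are
\begin{gather*}
\psi_re(\bi)=e(s_r\bi)\psi_r,\qquad \psi_ry_s=y_s\psi_r\ \ (s\ne r,r+1),\qquad \psi_r\psi_s=\psi_s\psi_r\ \ (|r-s|>1),\\
(\psi_ry_{r+1}-y_r\psi_r)e(\bi)=(y_{r+1}\psi_r-\psi_ry_r)e(\bi)=\delta_{i_r,i_{r+1}}e(\bi),\qquad
\psi_r^2e(\bi)=Q_{i_ri_{r+1}}(y_r,y_{r+1})e(\bi),\\
(\psi_{r+1}\psi_r\psi_{r+1}-\psi_r\psi_{r+1}\psi_r)e(\bi)=\delta_{i_r,i_{r+2}}\frac{Q_{i_ri_{r+1}}(y_{r+2},y_{r+1})-Q_{i_ri_{r+1}}(y_r,y_{r+1})}{y_{r+2}-y_r}e(\bi).
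\end{gather*}
It is graded by $\deg e(\bi)=0$, $\deg y_r=2$ and $\deg\psi_re(\bi)=-a_{i_ri_{r+1}}$, and has an anti-involution $*$ fixing the generators. For any choice of reduced expressions, the elements $\psi_wy_1^{m_1}\cdots y_a^{m_a}e(\bi)$, with $w\in\Sym_a$, span $\cR_a$~\cite{KL,Ro}. Put
\begin{align*}
e_r(j)=\sum_{\bi\,:\,i_r=j}e(\bi)\qquad\text{and}\qquad \theta_r=y_re_r(-1)+\sum_{j\ne-1}e_r(j).
\end{align*}
The relations show that $\theta_r\theta_{r+1}$ commutes with $\psi_r$. We use two cyclotomic quotients of level one: $R_a$, in which $y_1=0$ and $e_1(0)=1$, and $R'_a=\cR_a/(\theta_1)$. They differ by subtracting $1$ from every residue.

Call a pair $(\kk,q)$ \emph{admissible} if $\kk$ is a field and either $\operatorname{char}\kk=p$ and $q=1$, or $q\in\kk$ is a primitive $p$th root of unity. Let $H_n$ be the Hecke algebra of $\Sym_n$ over $\kk$, with $(T_r-q)(T_r+1)=0$, and let $J_m=\sum_{j<m}q^{j-m}T_{(j,m)}$. We will use the following results, for admissible $(\kk,q)$.

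\begin{theorem}[\cite{BK1}]\label{BK}
There are isomorphisms $H_n\cong R_n\otimes\kk$, compatible with the inclusions $H_n\subset H_{n+1}$, with the following properties:
\begin{enumerate}
\item $J_re_r(j)=(1+q+\cdots+q^{j-1}+c_jy_r)e_r(j)$ for some $c_j\in\kk^\times$, and $c_j=1$ if $q=1$.
\item $T_r$ lies in the subalgebra generated by $\psi_r,y_r,y_{r+1}$ and the $e_r(j),e_{r+1}(j)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{HM}]\label{HM}
For standard tableaux $\fs,\ft$ of the same shape $\lambda\vdash j$, there are words $\psi_{\fs\ft}\in e(\bi^\fs)\cR_je(\bi^\ft)$ of degree $\deg\fs+\deg\ft$, with $\psi_{\fs\ft}^*=\psi_{\ft\fs}$, whose images form a graded cellular basis of $R'_j\otimes\kk$ for the dominance order. Here $\bi^\fs$ is the residue sequence of $\fs$ with $1$ subtracted from each entry. The cell modules $S^\lambda$ are graded Specht modules, and the cellular form on $S^\lambda$ is non-zero exactly when $\lambda$ is restricted.
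\end{theorem}

Let $D^\lambda$ be the quotient of $S^\lambda$ by the radical of its form. For $\lambda$ restricted, the functions $\bi\mapsto\dim e(\bi)D^\lambda$ are linearly independent; see~\cite[Theorem~5.3.1]{Kl} and~\cite{Va}.

\section{A Graded Category}\label{s-cat}
Let $h\mapsto h^+$ be the homomorphism $\cR_a\to\cR_{a+1}$ which adds a strand on the left. Thus $y_r^+=y_{r+1}$, $\psi_r^+=\psi_{r+1}$ and $e_r(j)^+=e_{r+1}(j)$.

\begin{definition}\label{defC}
Let $z\in I$ and put $r_a=z-a-1\in I$. The $\Z$--linear category $\cC(z)$ has objects $0,1,2,\ldots$. It is generated by unital ring homomorphisms $\cR_a\to\End(a)$ and morphisms $\iota_a:a\to a+1$ and $\pi_a:a+1\to a$, subject to the relations
\begin{gather}
\iota_ah=h^+\iota_a,\qquad \pi_ah^+=h\pi_a,\qquad\text{for $h\in\cR_a$,}\label{R1}\\
e_1(r_a)\iota_a=\iota_a,\qquad y_1\iota_a=0,\qquad \psi_1\iota_{a+1}\iota_a=0,\label{R2}\\
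\pi_ae_1(r_a)=\pi_a,\qquad \pi_ay_1=0,\qquad \pi_a\pi_{a+1}\psi_1=0,\label{R3}\\
\iota_a\pi_a=\theta_1,\qquad \pi_a\iota_a=1-\delta_{r_a,-1},\label{R4}\\
\pi_a\psi_1\iota_a=-e_1(-1),\qquad\text{if $a\ge1$ and $r_a=-1$.}\label{R5}
\end{gather}
We set $\deg\iota_a=\deg\pi_a=\delta_{r_a,-1}$, and write $\cC(z)_\kk=\cC(z)\otimes\kk$.
\end{definition}

Given~\eqref{R3}, the first relation in~\eqref{R4} is equivalent to the homogeneous relations
\begin{align}\label{R4a}
\iota_a\pi_a=\theta_1e_1(r_a)\qquad\text{and}\qquad\theta_1e_1(j)=0\ \text{ in $\End(a+1)$, for $j\ne r_a$.}
\end{align}
Hence $\cC(z)$ is graded. The anti-involution $*$ extends to $\cC(z)$ by $\iota_a^*=\pi_a$. We write $\iota^{b-j}=\iota_{b-1}\cdots\iota_j$ and $\pi^{b-j}=(\iota^{b-j})^*$.

Let $\lambda\vdash j$. For $b\ge j$, let $\mathcal{T}_b(\lambda)$ be the set of pairs $S=(w,\fs)$, where $w$ is of minimal length in its coset $w(\Sym_{b-j}\times\Sym_j)\subseteq\Sym_b$ and $\fs$ is a standard $\lambda$--tableau. For $b<j$ this set is empty. Define
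\begin{align*}
d_S=\psi_w\,\iota^{b-j}e(\bi^\fs),\qquad \bi^S=w(r_{b-1},\ldots,r_j,\bi^\fs),\qquad \deg S=\deg d_S+\deg\fs.
\end{align*}
Then $e(\bi^S)d_S=d_S$. For $S=(w,\fs)\in\mathcal{T}_b(\lambda)$ and $T=(w',\ft)\in\mathcal{T}_a(\lambda)$, let
\begin{align}\label{basis}
c_{ST}=d_S\,\psi_{\fs\ft}\,d_T^*\in\Hom(a,b).
\end{align}
This morphism has degree $\deg S+\deg T$, and $c_{ST}^*=c_{TS}$. Let $\mathcal{J}_j$ be the ideal of $\cC(z)$ generated by the identities of the objects $0,\ldots,j-1$.

\begin{lemma}\label{span}
For $j\le\min(a,b)$, let $K_j(a,b)=\cR_b\,\iota^{b-j}\pi^{a-j}\,\cR_a$.
\begin{enumerate}
\item $\Hom(a,b)=\sum_jK_j(a,b)$, and $\mathcal{J}_j(a,b)=\sum_{j'<j}K_{j'}(a,b)$.
\item If $(\kk,q)$ is admissible, the morphisms~\eqref{basis} span $\Hom(a,b)\otimes\kk$, and those with $|\lambda|<j$ span the image of $\mathcal{J}_j(a,b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
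(1) We first show that $\pi_b\cR_{b+1}\iota_b$ lies in the image of $\cR_b$. Let $P=\cR_1\otimes\cR_b\subseteq\cR_{b+1}$. By~\eqref{R1}, \eqref{R2} and~\eqref{R4}, the claim holds for $\pi_bP\iota_b$, which settles $b=0$. For $b\ge1$ we have $\cR_{b+1}=P+P\psi_1P$, so by~\eqref{R1}--\eqref{R3} it remains to consider $\pi_b\psi_1\iota_b$. If $r_b=-1$, use~\eqref{R5}. Otherwise,
\[
\pi_b\psi_1\iota_b=\pi_be_1(r_b)\psi_1\iota_b=\pi_b\psi_1e_2(r_b)\iota_b=\pi_b\psi_1\iota_be_1(r_b)=0,
\]
because $r_b\ne r_{b-1}$ and so $e_1(r_b)=\theta_1e_1(r_b)=0$ in $\End(b)$, by~\eqref{R4a}.

Consequently $\pi_bK_j(a,b+1)\subseteq K_j(a,b)$ if $j\le b$. By~\eqref{R1}, we also have $\pi_bK_{b+1}(a,b+1)\subseteq K_b(a,b)$ and $\iota_bK_j(a,b)\subseteq K_j(a,b+1)$. Thus $\sum_{j'<j}K_{j'}$ is a left ideal and, applying $*$, an ideal. It contains the identities of $0,\ldots,j-1$ and is contained in $\mathcal{J}_j$, so it equals $\mathcal{J}_j$. Taking $j>a$ gives the first statement.

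(2) We have $\cR_b=\sum_w\psi_w(\cR_{b-j}\otimes\cR_j)$, summed over the minimal coset representatives. By~\eqref{R1} and~\eqref{R2}, each generator of the factor $\cR_{b-j}$ multiplies $\iota^{b-j}$ by $0$ or $1$. Hence
\begin{align}\label{Kj}
K_j(a,b)=\sum_{w,w'}\psi_w\,\iota^{b-j}\,\cR_j\,\pi^{a-j}\,\psi_{w'}^*.
\end{align}
Over $\kk$, the $\psi_{\fs\ft}$ span $\cR_j$ modulo $(\theta_1)$, and $\theta_1=\iota_{j-1}\pi_{j-1}\in\mathcal{J}_j$. The statement follows by induction on $j$.
\end{proof}

\begin{lemma}\label{character}
Let $n\equiv z \pmod p$, where $n\ge2b$, and let $\bi\in I^b$. Then
\begin{align*}
\sum_\lambda\ \sum_{S\in\mathcal{T}_b(\lambda),\ \bi^S=\bi}v^{\deg S}\,\lambda[n]=\sF_{i_b}\cdots\sF_{i_1}(n-b).
\end{align*}
\end{lemma}
\begin{proof}
For $\lambda\vdash j$, the skew shape $\lambda[n]\setminus(n-b)$ consists of $b-j$ nodes in the first row, of residues $r_{b-1},\ldots,r_j$, and a copy of $\lambda$ moved down one row. The two parts share no column. A pair $S=(w,\fs)$ is therefore the same thing as an order in which these nodes can be added: $\fs$ orders the lower nodes, and $w$ interleaves them with the first row. The residues appear in the order $\bi^S$.

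We must show that the numbers $d_A$ sum to $\deg S$. The lower nodes contribute $\deg\fs$. If $A$ is an $i$--node in the first row, then~\eqref{weight}, with residues shifted by $-1$, gives
\[
d_A=\delta_{i,-1}-\sum_Ba_{i,\res B},
\]
where $B$ runs over the lower nodes added before $A$. Summed over $A$, the first terms give $\deg\iota^{b-j}$. The pairs $(A,B)$ correspond to the inversions of $w$, so the remaining terms give the degree of $\psi_w$ in $d_S$.
\end{proof}

\section{An Action on Permutation Modules}\label{s-act}
In this section $(\kk,q)$ is admissible, $n\equiv z\pmod p$, and we identify $H_n$ with $R_n\otimes\kk$. Modules for $H_n$ are right modules.

Let $\one_m$ be the one-dimensional $H_m$--module on which each $T_r$ acts by $q$, placed in degree $\lfloor m/p\rfloor$. On it, $e(0,1,\ldots,m-1)$ acts by $1$, and all $y_r$ and $\psi_r$ act by $0$. For $a\le n$, let
\[
M_a=\one_{n-a}\otimes_{H_{n-a}}H_n,\qquad\text{with generator }g_a=1\otimes1,
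\]
and let $M_a=0$ for $a>n$. If $x_m=\sum_{w\in\Sym_m}T_w$, then $g_a\mapsto x_{n-a}$ identifies $M_a$ with the permutation module $x_{n-a}H_n$.

\begin{lemma}\label{theta}
Let $m=n-a\ge1$. Then $x_{m-1}\theta_m$ is a non-zero multiple of $x_m$. In particular, $g_{a+1}\theta_m$ spans a copy of the trivial $H_m$--module.
\end{lemma}
\begin{proof}
Since $x_{m-1}T_{(j,m)}=q^{m-1-j}x_{m-1}T_{m-1}\cdots T_j$, we have $x_{m-1}(1+qJ_m)=x_m$. The scalar $1+q+\cdots+q^j$ vanishes exactly when $j\equiv-1\pmod p$. Theorem~\ref{BK}(1) therefore gives $1+qJ_m=\theta_mU$, where $U=\sum_jU_j(y_m)e_m(j)$ and each polynomial $U_j$ has non-zero constant term. As $y_m$ is nilpotent, $U$ is a unit of $H_m$. Hence $x_{m-1}\theta_m=x_mU^{-1}$ is a non-zero multiple of $x_m$.
\end{proof}

\begin{proposition}\label{functor}
There is a degree preserving functor $\Phi_n$ from $\cC(z)_\kk$ to graded $H_n$--modules such that $\Phi_n(a)=M_a$ and
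\begin{align*}
\Phi_n(h):g_a\mapsto g_ah',\qquad \Phi_n(\iota_a):g_a\mapsto g_{a+1}\theta_{n-a},\qquad \Phi_n(\pi_a):g_{a+1}\mapsto g_a,
\end{align*}
where $h'$ denotes $h\in\cR_a$ placed on the last $a$ strands.
\end{proposition}
\begin{proof}
Write $m=n-a$, so that $r_a\equiv m-1$. The maps are well defined, by Lemma~\ref{theta} and because $h'$ commutes with $H_m$. Lemma~\ref{theta} also gives $g_{a+1}\theta_m=g_{a+1}\theta_me_m(r_a)$. Since $\deg g_a-\deg g_{a+1}=\delta_{r_a,-1}$, the maps have the required degrees.

Assume first that $a<n$. The relations~\eqref{R1} hold because $\theta_m$ commutes with $h'$, and the relations~\eqref{R3} hold because $g_a$ spans the trivial $H_m$--module. The first two relations in~\eqref{R2} follow from Lemma~\ref{theta}. The third is trivial if $m=1$. If $m\ge2$, the composite $\psi_1\iota_{a+1}\iota_a$ sends $g_a$ to
\[
g_{a+2}\psi_{m-1}\theta_{m-1}\theta_m=g_{a+2}\theta_{m-1}\theta_m\psi_{m-1},
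\]
which is the image of $g_a\psi_{m-1}=0$ under $\iota_{a+1}\iota_a$. The composites in~\eqref{R4} act by $g_{a+1}\mapsto g_{a+1}\theta_m$ and by $g_a\mapsto g_a\theta_m=(1-\delta_{r_a,-1})g_a$, as required.

For~\eqref{R5}, let $a\ge1$ and $r_a=-1$, so that $g_a=g_ae_m(-1)$. Put $f=e_m(-1)e_{m+1}(-1)$. The composite $\pi_a\psi_1\iota_a$ sends $g_a$ to
\[
g_a\psi_my_me_m(-1)=g_a\psi_my_mf=g_ay_{m+1}f\psi_m-g_ae_{m+1}(-1).
\]
By Lemma~\ref{theta}, the vector $g_a\theta_{m+1}$ is fixed by $e_{m+1}(0)$. Hence $g_ay_{m+1}e_{m+1}(-1)=g_a\theta_{m+1}e_{m+1}(-1)=0$, and~\eqref{R5} follows.

If $a=n$, then $r_a=-1$ and $M_{a+1}=0$. The relations then require only that $e_1(-1)=0$ in $R_n$, which is true. For $a>n$ there is nothing to check.
\end{proof}

\begin{proposition}\label{full}
The functor $\Phi_n$ is full. If $n\ge a+b$, then
\begin{align}\label{dim}
\dim\Hom_{H_n}(M_a,M_b)=\sum_j\binom aj\binom bjj!.
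\end{align}
\end{proposition}
\begin{proof}
Let $a,b\le n$, and identify a homomorphism $x_{n-a}H_n\to x_{n-b}H_n$ with the image of $x_{n-a}$. By~\cite{DJ}, a basis is given by the sums $[D]=\sum_{u\in D}T_u$ over the double cosets $D\in\Sym_{n-b}\backslash\Sym_n/\Sym_{n-a}$. The double coset of $u$ is determined by the partial matching
\[
\{(r,u(r))\mid r>n-a,\ u(r)>n-b\}.
\]
The matchings which occur are those of size $j\ge a+b-n$. This proves~\eqref{dim}.

Let $W$ be the image of $\Hom(a,b)$. By Theorem~\ref{BK}(2), it is stable under left multiplication by $T_r$, for $r>n-b$, and under right multiplication by $T_r$, for $r>n-a$.

Suppose that $r>n-b$ and $s_rD\ne D$. Then at least one of $r,r+1$ is matched, so the relative order of $u^{-1}(r)$ and $u^{-1}(r+1)$ is the same for all $u\in D$. Thus $T_r[D]$ equals either $[s_rD]$ or $q[s_rD]+(q-1)[D]$. In both cases $[D]\in W$ implies $[s_rD]\in W$, and the same holds on the right. Therefore, if $W$ contains $[D]$ for one matching of size $j$, it does so for all matchings of size $j$.

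Now let $\max(0,a+b-n)\le j\le\min(a,b)$. By Lemma~\ref{theta}, the image of $\iota^{b-j}\pi^{a-j}$ is a non-zero multiple of $x_{n-j}$. This element is the sum of the $[D]$ whose matching contains $\{(r,r)\mid r>n-j\}$. Exactly one of these matchings has size $j$, and the others are larger. Descending induction on $j$ shows that $W$ contains every $[D]$.
\end{proof}

\section{Main Results}\label{s-main}
Theorems~\ref{iso} to~\ref{derived} below are the partition algebra counterparts of the four results on symmetric groups recalled in the introduction. Let $\Pi_j$ be the set of set partitions of $\{1,\ldots,j\}$, and let $|\varpi|$ be the number of blocks of $\varpi\in\Pi_j$.

\begin{theorem}\label{iso}
Let $z\in\Fp$. Then the following statements hold:
\begin{enumerate}
\item The morphisms $c_{ST}$ in~\eqref{basis} form a $\Z$--basis of $\Hom_{\cC(z)}(a,b)$. They form a graded cellular basis of $\End(0\oplus1\oplus\cdots\oplus k)$, for every $k$, with respect to the order $\succ$.
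\item If $(\kk,q)$ is admissible, $n\equiv z\pmod p$ and $n\ge a+b$, then $\Phi_n$ gives an isomorphism $\Hom_{\cC(z)_\kk}(a,b)\cong\Hom_{H_n}(M_a,M_b)$.
\item Over a field $\kk$ of characteristic $p$, there are algebra isomorphisms
\begin{align*}
A_{2j}(z)\cong\End_{\cC(z)_\kk}\Big(\bigoplus_{\varpi\in\Pi_j}|\varpi|\Big)\qquad\text{and}\qquad
A_{2j+1}(z)\cong\End_{\cC(z-1)_\kk}\Big(\bigoplus_{\varpi\in\Pi_{j+1}}(|\varpi|-1)\Big).
\end{align*}
\end{enumerate}
\end{theorem}

By part (1), each partition $\lambda$ gives a graded cell module $\Delta(\lambda)$ for $\cC(z)_\kk$. This is a functor whose value $\Delta(\lambda)(a)$ has a basis indexed by $\mathcal{T}_a(\lambda)$. Let $L(\lambda)$ be its quotient by the radical of the cellular form. The module $\Delta(\lambda)$ is generated by $\Delta(\lambda)(|\lambda|)=S^\lambda$, so $L(\lambda)\ne0$ exactly when $\lambda$ is restricted. Let
\[
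d^{\kk,z}_{\mu\lambda}(v)=[\Delta(\mu):L(\lambda)]_v\in\Z_{\ge0}[v,v^{-1}]
\]
be the graded composition multiplicity. It equals $1$ if $\mu=\lambda$, and otherwise vanishes unless $\mu\succ\lambda$.

\begin{theorem}\label{graded}
Let $\kk$ have characteristic $p$, let $z\in\Fp$ and let $k\ge0$. Define residues and degrees of paths by~\eqref{pathdeg}, with $n\equiv z\pmod p$. Then $A_k(z)$ has a $\Z$--grading with the following properties:
\begin{enumerate}
\item The subalgebras $A_r(z)$, for $r\le k$, are graded. The idempotents $\varepsilon(\bi)$ of the simultaneous generalised eigenspaces of $L_1,\ldots,L_k$, labelled by $\bi\in I^k$ according to~\eqref{JM}, have degree $0$. The nilpotent part of each $L_r$ has degree $2$.
\item For a homogeneous anti-involution fixing each $\varepsilon(\bi)$, there is a graded cellular basis $\{b_{\fs\ft}\}$, indexed by pairs of paths of the same shape, with
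\[
b_{\fs\ft}\in\varepsilon(\bi^\fs)A_k(z)\varepsilon(\bi^\ft)\qquad\text{and}\qquad\deg b_{\fs\ft}=\deg\fs+\deg\ft.
\]
\item The cell modules $\Delta_k(\mu)$ are graded lifts of the usual cell modules. For each simple module $L_k(\lambda)$, the multiplicity $[\Delta_k(\mu):L_k(\lambda)]_v$ equals $d^{\kk,z}_{\mu\lambda}(v)$ if $k$ is even, and $d^{\kk,z-1}_{\mu\lambda}(v)$ if $k$ is odd.
\end{enumerate}
\end{theorem}

Unlike the basis~\eqref{basis}, the basis and the anti-involution in part (2) depend on choices. We do not claim that this anti-involution is the reflection of diagrams.

\begin{theorem}\label{decomp}
Let $\lambda$ be restricted, let $n\equiv z\pmod p$ with $n\ge2|\lambda|$, and put
\[
P_\kk(\lambda)=\sum_\mu d^{\kk,z}_{\mu\lambda}(v)\,\mu[n].
\]
Then $P_\C(\lambda)=G(\lambda[n])$. If $\kk$ has characteristic $p$, the following statements hold:
\begin{enumerate}
\item There are bar-invariant polynomials $\alpha_{\nu\lambda}\in\Z_{\ge0}[v,v^{-1}]$, for $\nu$ restricted, such that
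\[
P_\kk(\lambda)=G(\lambda[n])+\sum_{\nu\succ\lambda}\alpha_{\nu\lambda}\,G(\nu[n]).
\]
\item $d^{\kk,z}_{\mu\lambda}(1)$ is the multiplicity of the simple module $L^{\lambda[n]}$ in the Weyl module $W^{\mu[n]}$ for the Schur algebra over $\kk$.
\item If $p\ge5$ and $|\lambda|\le2p$, then $P_\kk(\lambda)=G(\lambda[n])$.
\end{enumerate}
\end{theorem}

The ungraded statement (2) is close to the results of~\cite{Do2}, and we include it because its proof is needed for the graded statements. By~\cite{RW}, the numbers which appear in it are values at $1$ of $p$--Kazhdan--Lusztig polynomials.

Let $\cD(z)=\underline{\mathrm{Rep}}(S_z)$ be the additive Karoubian envelope of the partition category over $\Fp$.

\begin{theorem}\label{derived}
For $z\in\Fp$, the category $\cD(z)$ is equivalent to the additive Karoubian envelope of $\cC(z)_{\Fp}$. Its blocks $\cD_\kappa$ are indexed by the $p$--cores $\kappa$ with $|\kappa|\equiv z\pmod p$. For any two $p$--cores $\kappa$ and $\kappa'$, the bounded homotopy categories $K^b(\cD_\kappa)$ and $K^b(\cD_{\kappa'})$ are equivalent as triangulated categories.
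\end{theorem}

The labelling of the blocks goes back to~\cite{BDK}; the last assertion is the new one. We defer the proofs of Theorems~\ref{decomp} and~\ref{derived} to Sects.~\ref{s-dec} and~\ref{s-der}.

\subsection{Proof of Main Results}
\begin{proof}[Proof of Theorem~\ref{iso}]
(2) The number of morphisms~\eqref{basis} is the right hand side of~\eqref{dim}. By Lemma~\ref{span} and Proposition~\ref{full}, they form a basis of $\Hom(a,b)\otimes\kk$, and $\Phi_n$ is bijective on this space.

(1) By Lemma~\ref{span}(1), each graded component of $\Hom(a,b)$ is a finitely generated abelian group. Every prime field has an extension which belongs to an admissible pair. Hence the $c_{ST}$ form a basis over every prime field, and therefore over $\Z$.

Cellularity amounts to identities between structure constants, so we may verify it over $\C$. Let $S=(w,\fs)\in\mathcal{T}_b(\lambda)$, where $\lambda\vdash j$, and let $g\in\Hom(b,b')$. By Lemma~\ref{span} and~\eqref{Kj},
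\[
gd_S\equiv\sum_u\psi_u\,\iota^{b'-j}h_u\mod\mathcal{J}_j
\]
for some $h_u\in\cR_j\otimes\C$, the sum being empty if $b'<j$. Expand each $h_u\psi_{\fs\ft}$ by Theorem~\ref{HM}, recalling that $\theta_1\in\mathcal{J}_j$. We obtain $gc_{ST}\equiv\sum_Ur_Uc_{UT}$ modulo basis elements of shapes $\mu\succ\lambda$, where the $r_U$ do not depend on $T$.

(3) Take $n\equiv z\pmod p$ large. The orbits of $\Sym_n$ on $\{1,\ldots,n\}^j$ are indexed by $\varpi\in\Pi_j$, and have stabilisers $\Sym_{n-|\varpi|}$. The orbits of $\Sym_{n-1}$ are indexed by $\varpi\in\Pi_{j+1}$, and have stabilisers $\Sym_{(n-1)-(|\varpi|-1)}$. Now apply~\eqref{SW} and part (2), to $\Phi_n$ and $\Phi_{n-1}$ respectively.
\end{proof}

Let $\mathcal{K}$ be the category obtained from $\cC(z)_\kk$ by adjoining grading shifts $v^dZ$, finite direct sums, and images of idempotents of degree zero. Here $v$ raises degrees by one. The category $\mathcal{K}$ is Krull--Schmidt, and the functors $\Delta(\lambda)$, $L(\lambda)$ and $\Phi_n$ extend to it. The anti-involution extends to a duality, with $(v^da)^*=v^{-d}a$, which takes the image of $f$ to the image of $f^*$.

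\begin{lemma}\label{selfdual}
Let $X\in\mathcal{K}$, and assume that there is an isomorphism $X^*\cong X$ of degree zero.
\begin{enumerate}
\item There is such an isomorphism $u:X^*\to X$ with $u^*=u$.
\item For any $u$ as in (1), the algebra $\End(X)$ is graded cellular for the anti-involution $g^\dagger=ug^*u^{-1}$. Its cell modules are the $\Delta(\lambda)(X)$, with any chosen homogeneous bases.
\end{enumerate}
\end{lemma}
\begin{proof}
Let an object $Y$ be the image of an idempotent $f\in\End(Z)$, where $Z$ is a sum of shifted objects of $\cC(z)_\kk$. Extend $(S,T)\mapsto c_{ST}$ to a bilinear map $c:\Delta(\lambda)(Z)\times\Delta(\lambda)(Z)\to\Hom(Z^*,Z)$. For $w,w'\in\Delta(\lambda)(Y)$, put $c_Y(w,w')=fc(w,w')f^*$. Then $c_Y(w,w')^*=c_Y(w',w)$. By Theorem~\ref{iso}(1), as $\lambda$ varies and $w,w'$ run through a basis of $\Delta(\lambda)(Y)$, these morphisms form a basis of $\Hom(Y^*,Y)$. Moreover,
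\begin{align}\label{cellrule}
g\,c_Y(w,w')\equiv c_Y(gw,w'),\qquad\text{for $g\in\End(Y)$,}
\end{align}
modulo terms of shapes $\mu\succ\lambda$.

(1) Let $Y$ be indecomposable. Choose $\lambda$ and a homogeneous $w\in\Delta(\lambda)(Y)$ with non-zero image in $L(\lambda)(Y)$. The cellular form pairs $L(\lambda)(Y)$ perfectly with $L(\lambda)(Y^*)$. Hence $c_Y(w,w)$, which acts by $x\mapsto\langle w,x\rangle w$, is non-zero on $L(\lambda)$. It is thus a morphism between indecomposable objects which lies outside the radical, and so is an isomorphism. It is fixed by $*$ and has even degree, so it has degree zero after a suitable shift of $Y$.

With the indecomposables normalised in this way, write $X=\bigoplus_YY\otimes U_Y$ for graded vector spaces $U_Y$. Since $X\cong X^*$, each $U_Y$ has bar-invariant graded dimension. It therefore carries a non-degenerate symmetric form of degree zero. These forms and the isomorphisms $c_Y(w,w)$ combine to give $u$.

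(2) The elements $c_X(w,w')u^{-1}$ form a homogeneous basis of $\End(X)$, and $(c_X(w,w')u^{-1})^\dagger=c_X(w',w)u^{-1}$. The remaining axiom is~\eqref{cellrule}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{graded}]
Fix $n\equiv z\pmod p$ with $n\ge2k+2$. Let $M$ be a graded module in a block of $H_m=\kk\Sym_m$, and let $N_i$ be the common value of~\eqref{weight} on the partitions in this block. Define
\[
F_iM=M\otimes_{H_m}e_{m+1}(i)H_{m+1}\qquad\text{and}\qquad E_iM=v^{-N_i-1}Me_m(i).
\]
With this shift, the isomorphisms of Kang and Kashiwara~\cite[Theorems~5.1 and~5.2]{KK} state that
\begin{align}\label{KK}
[E_iF_jM]-[F_jE_iM]=\delta_{ij}[N_i]\,[M]
\end{align}
in the split Grothendieck group of graded modules. For the partition $(m)$ and $i\equiv m-1$ we have $N_i=\delta_{i,-1}-1$. Therefore
\begin{align}\label{Etriv}
E_i\one_m=\delta_{i,m-1}\one_{m-1},\qquad\text{just as}\qquad \sE_i(m)=\delta_{i,m-1}(m-1).
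\end{align}

(1) For $\bi\in I^r$, let $X(\bi)=\cdots E_{i_3}F_{i_2}E_{i_1}\one_n$. Then $X_r=\bigoplus_\bi X(\bi)$ is graded, and~\eqref{SW} gives a grading on $A_r(z)$. The inclusions are induced by graded functors, so they preserve degree. By Theorem~\ref{BK}(1), the element $J^{(r)}$ acts on $X(\bi)$ as $i_r+y_n$, with $y_n$ acting on the $r$th functor. The statement now follows from~\eqref{JM}, with $\varepsilon(\bi)$ the projection onto $X(\bi)$.

(2) Let $n'=n$ if $k$ is even and $n'=n-1$ if $k$ is odd. We work with $\cC(n')_\kk$ and $\Phi_{n'}$. For $\bj\in I^a$, the image of $e(\bj)$ is a self-dual object of $\mathcal{K}$, which $\Phi_{n'}$ sends to $M(\bj)=F_{j_a}\cdots F_{j_1}\one_{n'-a}$. Let $\bi\in I^k$. Move each $E$ in the definition of $X(\bi)$ to the right, using~\eqref{KK} and~\eqref{Etriv}. This gives
\begin{align}\label{expand}
[X(\bi)]=\sum_{\bj}\beta_\bj[M(\bj)],
\end{align}
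where the $\bj$ have length at most $k/2$ and the $\beta_\bj\in\Z[v,v^{-1}]$ are bar-invariant. By~\eqref{fockcomm} and~\eqref{Etriv}, the same steps give
\begin{align}\label{expandfock}
\cdots\sE_{i_3}\sF_{i_2}\sE_{i_1}(n)=\sum_\bj\beta_\bj\,\sF_{j_a}\cdots\sF_{j_1}(n'-a).
\end{align}

By~\eqref{expand} and the Krull--Schmidt theorem, $X(\bi)$ is a summand of a sum of shifts of the $M(\bj)$. Theorem~\ref{iso}(2) lets us regard it as an object of $\mathcal{K}$. Its class is then fixed by the duality, so $X(\bi)^*\cong X(\bi)$. By Lemma~\ref{character}, \eqref{expand} and~\eqref{expandfock}, the graded dimension of $\Delta(\lambda)(X(\bi))$ is the coefficient of $\lambda[n']$ on the left of~\eqref{expandfock}. This coefficient is $\sum_\ft v^{\deg\ft}$, summed over the paths of shape $\lambda$ with $\bi^\ft=\bi$. We may therefore index a homogeneous basis of $\Delta(\lambda)(X(\bi))$ by these paths. Apply Lemma~\ref{selfdual}(1) to each $X(\bi)$, and Lemma~\ref{selfdual}(2) to their direct sum.

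(3) The cell modules are $\Delta_k(\mu)=\Delta(\mu)(X_k)$. Evaluation at $X_k$ is exact, and the non-zero $L(\lambda)(X_k)$ are the distinct simple $\End(X_k)$--modules. This gives the multiplicities.

Let $\mu\vdash j$. By construction,
\[
\Delta_k(\mu)=\big(\Hom(M_j,X_k)/\mathcal{J}_j\big)\otimes_{R'_j}S^\mu.
\]
The formulae of~\cite{BK1} identify $R'_j\otimes\kk$ with the group algebra of the permutations of the last $j$ letters, and $S^\mu$ with the Specht module. Now $V^{\otimes j}$ is the direct sum of $M_j$ and copies of the $M_a$ with $a<j$, and this splitting is stable under place permutations. Hence $\Hom(M_j,X_k)/\mathcal{J}_j$ is the quotient of $\Hom(V^{\otimes j},X_k)$ by the maps which factor through sums of lower tensor powers. This quotient has as basis the diagrams with $j$ propagating blocks, where the distinguished block is not counted if $k$ is odd. Tensoring it with $S^\mu$ is the usual construction of the cell module.
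\end{proof}

\section{Decomposition Numbers}\label{s-dec}
In this section we prove Theorem~\ref{decomp}. Cellular algebras are split, so we may take $(\kk,q)$ to be $(\Fp,1)$ or $(\C,e^{2\pi i/p})$. Correspondingly, let $\mathcal{O}$ be $\Z_p$ with Hecke parameter $1$, or $\C[[t]]$ with Hecke parameter $q+t$.

We recall the theory of Young modules~\cite[Sect.~4.4]{Do1}. Let $W^\nu$ and $L^\kappa$ be the Weyl modules and simple modules of the $q$--Schur algebra over $\kk$. The indecomposable summands of the permutation modules of $H_n$ are the Young modules $Y^\kappa$, for $\kappa\vdash n$. The multiplicity of $Y^\kappa$ in $M_a$ is the dimension of the $(n-a,1^a)$ weight space of $L^\kappa$. A summand $M$ of a permutation module lifts, uniquely up to isomorphism, to a summand of a permutation module over $\mathcal{O}$. Write $\ch M$ for the character of this lift, as a combination of partitions. Then
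\begin{align}\label{young}
\ch Y^\kappa=\sum_{\nu\unrhd\kappa}[W^\nu:L^\kappa]\,\nu.
\end{align}
For $\kk=\C$, Varagnolo and Vasserot~\cite{VV} proved that the right hand side of~\eqref{young} is $G(\kappa)|_{v=1}$.

Fix $k$ and $n\equiv z\pmod p$ with $n\ge2k$. In the next lemma $\lambda$ ranges over the restricted partitions of size at most $k$. Let $Y(\lambda)$ be the indecomposable object on which $L(\lambda)$ is non-zero; it is unique up to shift.

\begin{lemma}\label{barinv}
The vector $P_\kk(\lambda)$ is bar-invariant. Moreover, $\Phi_nY(\lambda)\cong Y^{\lambda[n]}$ and $P_\kk(\lambda)|_{v=1}=\ch Y^{\lambda[n]}$.
\end{lemma}
\begin{proof}
For $a\le k$ and $\bi\in I^a$, let $\ell_\lambda(\bi)$ be the graded dimension of $e(\bi)L(\lambda)(a)$. It is bar-invariant, because the cellular form is non-degenerate of degree zero on this space. We have $L(\lambda)(a)=0$ for $a<|\lambda|$, and $L(\lambda)(|\lambda|)=D^\lambda$. Hence the functions $\ell_\lambda$ are linearly independent at $v=1$, and so also over $\mathbb{Q}(v)$. Lemma~\ref{character} gives
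\begin{align}\label{system}
\sF_{i_a}\cdots\sF_{i_1}(n-a)=\sum_\lambda\ell_\lambda(\bi)\,P_\kk(\lambda).
\end{align}
The left hand sides are bar-invariant, and the equations~\eqref{system} determine the $P_\kk(\lambda)$. Hence each $P_\kk(\lambda)$ is bar-invariant.

The summand $M(\bi)$ of $M_a$ cut out by $e(\bi)$ lifts to the summand cut out by the corresponding idempotent of $\mathcal{O}[J_{n-a+1},\ldots,J_n]$. By the branching rule, $\ch M(\bi)$ is the left hand side of~\eqref{system} at $v=1$. On the other hand, $M(\bi)$ is the direct sum of the $\Phi_nY(\lambda)$ with multiplicities $\ell_\lambda(\bi)|_{v=1}$. Linear independence gives $P_\kk(\lambda)|_{v=1}=\ch\Phi_nY(\lambda)$. By Theorem~\ref{iso}(2), the module $\Phi_nY(\lambda)$ is indecomposable, so it is some $Y^\kappa$. Comparing lexicographically least terms gives $\kappa=\lambda[n]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{decomp}]
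By Lemma~\ref{barinv} and~\cite{VV}, we have
\[
P_\C(\lambda)-G(\lambda[n])=\sum_\nu b_\nu G(\nu),
\]
where each $b_\nu\in\Z[v,v^{-1}]$ is bar-invariant and $b_\nu(1)=0$. Suppose that $\nu$ is lexicographically least with $b_\nu\ne0$. Then $b_\nu$ is the coefficient of $\nu$ on the left hand side, so $\nu\ne\lambda[n]$. The coefficient of $\nu$ in $P_\C(\lambda)$ lies in $\Z_{\ge0}[v,v^{-1}]$, and its coefficient in $G(\lambda[n])$ lies in $v\Z[v]$. Thus $b_\nu$ has non-negative coefficients in all degrees $\le0$, and by bar-invariance in all degrees. This contradicts $b_\nu(1)=0$. Hence $P_\C(\lambda)=G(\lambda[n])$.

Now let $\kk=\Fp$.

(1) By Theorem~\ref{iso}(1), the module $\Delta(\nu)$ and its form are defined over $\Z$. The quotient by the radical is a graded $\Z$--form of the complex simple module $L_\C(\nu)$. Let $\alpha_{\nu\lambda}$ be the graded multiplicity of $L_\kk(\lambda)$ in its reduction modulo $p$. This reduction is a non-zero quotient of $\Delta(\nu)$, so $\alpha_{\nu\nu}=1$, and otherwise $\alpha_{\nu\lambda}=0$ unless $\nu\succ\lambda$. We have $\ell^\C_\nu=\sum_\lambda\alpha_{\nu\lambda}\ell^\kk_\lambda$. Since these functions are bar-invariant and the $\ell_\lambda^\kk$ are linearly independent, each $\alpha_{\nu\lambda}$ is bar-invariant. Substituting into~\eqref{system} gives $P_\kk(\lambda)=\sum_\nu\alpha_{\nu\lambda}P_\C(\nu)$, as required.

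(2) This follows from Lemma~\ref{barinv} and~\eqref{young}.

(3) It suffices to show that $\dim L_\C(\nu)(a)=\dim L_\kk(\nu)(a)$ for all $a$ and all restricted $\nu$ with $|\nu|\le2p$. Take $n$ large. By Lemma~\ref{barinv}, over either field this dimension is the multiplicity of $Y^{\nu[n]}$ in $M_a$. It is therefore the dimension of the $(n-a,1^a)$ weight space of $L^{\nu[n]}$.

Write $\nu[n]=\nu^++(pt)$, where $\nu^+$ is restricted. By Steinberg's tensor product theorem and its quantum analogue~\cite[Sect.~3.2]{Do1}, the module $L^{\nu[n]}$ is the tensor product of $L^{\nu^+}$ and a Frobenius twist of highest weight $(pt)$. The weights of the twist are divisible by $p$, so only its highest weight contributes to $(n-a,1^a)$. The dimension in question is thus the multiplicity of the weight $(|\nu^+|-a,1^a)$ in $L^{\nu^+}$.

Finally, $|\nu^+|\le2|\nu|+p-1<5p$, so $\nu^+$ has $p$--weight at most $4$. For $p\ge5$, James's conjecture holds for the blocks of Schur algebras of weight at most $4$~\cite{ST,Lo}. That is, $L^{\nu^+}$ has the same character over $\kk$ as over $\C$.
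\end{proof}

\section{Derived Equivalences}\label{s-der}
In this section $\kk=\Fp$ and $q=1$, and we forget all gradings. Fix a non-principal ultrafilter on $\Z_{\ge0}$. For $c\ge0$, let $\mathcal{U}_c$ be the category whose objects are sequences $(X_t)_{t\ge0}$, where $X_t$ is a finite dimensional $\kk\Sym_{c+pt}$--module. Its morphism spaces are the ultraproducts of the spaces $\Hom(X_t,X'_t)$.

\begin{proof}[Proof of Theorem~\ref{derived}]
Let $c\equiv z\pmod p$. Since $\kk$ is finite, a finite dimensional $\kk$--space is equal to its ultrapower. Hence Theorem~\ref{iso}(2) and Schur--Weyl duality embed $\cC(z)_\kk$ and the partition category fully faithfully in $\mathcal{U}_c$. Each $V^{\otimes j}$ is a sum of modules $M_a$, with multiplicities independent of $t$, and has $M_j$ as a summand. The two images therefore have the same additive Karoubian envelope, which proves the first assertion.

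We will use the following consequence. Let $Z$ be a fixed finite sum of objects of $\cC(z)_\kk$. If $X_t$ is a summand of $\Phi_{c+pt}(Z)$ for all large $t$, then $(X_t)$ belongs to $\cD(z)$. Indeed, the projections onto the $X_t$ define an idempotent of $\End(Z)$.

Next we determine the blocks. An indecomposable object $Y$ is a summand of the image of some $e(\bi)\in\End(a)$. If $\Phi_nY\ne0$, it lies in the block of $\kk\Sym_n$ whose residues are those of $(n-a)$ together with the entries of $\bi$. Replacing $n$ by $n+p$ adds one copy of each residue, so the $p$--core of this block depends only on $Y$. Let $\cD_\kappa$ be the additive subcategory generated by the $Y$ with core $\kappa$. By Theorem~\ref{iso}(2), there are no non-zero morphisms between different $\cD_\kappa$.

Since $\Phi_n$ is full, it sends each indecomposable object to an indecomposable module or to zero. Since $M_n$ is the regular module, every indecomposable projective $\kk\Sym_n$--module is such an image. In particular, every core of size congruent to $z$ occurs. Suppose that $Y$ and $Y'$ have the same core, and choose $n$ so that $\Phi_nY$ and $\Phi_nY'$ are non-zero. These two modules are joined by a chain of non-zero homomorphisms, in either direction, through indecomposable projective modules. By fullness the chain lifts to $\cD(z)$. Thus $\cD_\kappa$ is a block.

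It remains to construct the equivalences. Every $p$--core is reached from $\emptyset$ by repeatedly adding all addable nodes of one residue. We may therefore assume that $\kappa'$ is obtained from $\kappa$ by adding its $l$ addable $i$--nodes. Let $\mathcal{B}_t$ and $\mathcal{B}'_t$ be the module categories of the symmetric group blocks of weight $t$ with cores $\kappa$ and $\kappa'$.

By~\cite[Theorem~6.4 and Sect.~7.1]{CR}, there is a complex $\Theta_t$ of exact functors which induces an equivalence $K^b(\mathcal{B}_t)\to K^b(\mathcal{B}'_t)$. Its $r$th term, for $r\ge0$, is a summand of a composite of $r+l$ functors $F_i$ and $r$ functors $E_i$, with those of one kind applied first. The adjoint complex $\Theta_t^\vee$ gives an inverse. It has the same form, with $E_i$ and $F_i$ exchanged.

The ordinary constituents of $M_a$ have at most $a+1$ rows. By the branching rule, $E_i^rM_a=0=F_i^rM_a$ for $r>a+2$. Furthermore,
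\[
\Ind M_a\cong M_{a+1}\qquad\text{and}\qquad\Res M_a\cong M_a\oplus M_{a-1}^{\oplus a},
\]
where the modules on the right are taken for the adjacent symmetric groups. Let $X=(X_t)$ be a bounded complex over $\cD_\kappa\subset\mathcal{U}_{|\kappa|}$. It follows that the complexes $\Theta_tX_t$ lie in a range of degrees independent of $t$, and that their terms are summands of the images of a single object $Z$. Hence $(\Theta_tX_t)$ is a bounded complex over $\cD_{\kappa'}\subset\mathcal{U}_{|\kappa'|}$. We obtain a triangulated functor $\Theta:K^b(\cD_\kappa)\to K^b(\cD_{\kappa'})$, and likewise a functor $\Theta^\vee$ in the other direction.

For complexes in a fixed range of degrees, chain maps and homotopies commute with ultraproducts. Since each $\Theta_t$ is fully faithful, so is $\Theta$. If $X'=(X'_t)$ is a bounded complex over $\cD_{\kappa'}$, the homotopy equivalences $\Theta_t\Theta_t^\vee X'_t\simeq X'_t$ give $\Theta\Theta^\vee X'\simeq X'$. Thus $\Theta$ is an equivalence.
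\end{proof}

\section{Tables of Decomposition Numbers}\label{s-tab}
The tables give $d^{\kk,z}_{\mu\lambda}(v)$ in characteristic $2$, for partitions of size at most $3$. Rows are labelled by $\mu$ and columns by $\lambda$. By Theorem~\ref{graded}(3), they contain the graded decomposition matrices of $A_k(0)$ and $A_k(1)$ for $k\le7$. The five columns are the vectors
\[
(n),\qquad\sF_1(n-1),\qquad\sF_0\sF_1(n-2),\qquad[2]^{-1}\sF_0^2\sF_1(n-3),\qquad\sF_1\sF_0\sF_1(n-3).
\]
Each is bar-invariant and has the form~\eqref{canonical}, and so equals $G(\lambda[n])$. All coefficients in~\eqref{system} and in Theorem~\ref{decomp}(1) are non-negative, so each also equals $P_\kk(\lambda)$.

\begin{center}
\begin{tabular}{cccccc}
\toprule
$z=0$&$\emptyset$&$(1)$&$(1^2)$&$(2,1)$&$(1^3)$\\
\midrule
$\emptyset$&$1$&$v$&$\cdot$&$\cdot$&$v^2$\\
$(1)$&$\cdot$&$1$&$v^2$&$\cdot$&$v$\\
$(2)$&$\cdot$&$\cdot$&$v$&$\cdot$&$v^2$\\
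$(1^2)$&$\cdot$&$\cdot$&$1$&$\cdot$&$v$\\
$(3)$&$\cdot$&$\cdot$&$\cdot$&$\cdot$&$v$\\
$(2,1)$&$\cdot$&$\cdot$&$\cdot$&$1$&$\cdot$\\
$(1^3)$&$\cdot$&$\cdot$&$\cdot$&$\cdot$&$1$\\
\bottomrule
\end{tabular}
\qquad
\begin{tabular}{cccccc}
\toprule
$z=1$&$\emptyset$&$(1)$&$(1^2)$&$(2,1)$&$(1^3)$\\
\midrule
$\emptyset$&$1$&$\cdot$&$v$&$\cdot$&$\cdot$\\
$(1)$&$\cdot$&$1$&$\cdot$&$\cdot$&$v$\\
$(2)$&$\cdot$&$\cdot$&$v$&$v^2$&$\cdot$\\
$(1^2)$&$\cdot$&$\cdot$&$1$&$v$&$\cdot$\\
$(3)$&$\cdot$&$\cdot$&$\cdot$&$\cdot$&$v$\\
$(2,1)$&$\cdot$&$\cdot$&$\cdot$&$1$&$\cdot$\\
$(1^3)$&$\cdot$&$\cdot$&$\cdot$&$\cdot$&$1$\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
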